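\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\I}{\mathbb{I}}
\newcommand{\gb}[1]{\begin{bmatrix}#1\\1\end{bmatrix}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Subexponential Subpacketization Coded Caching:\\ A Short Proof via Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Coded caching lowers the load on a broadcast link at the price of splitting every file into many parts, whose number is the subpacketization. Chittoor, Krishnan, Sushena Sree and Bhavana used independent sets of points in a finite projective space to build a scheme for $K$ users with small cache fraction, subpacketization $q^{O((\log_q K)^2)}$ and rate $\Theta(K/(\log_q K)^n)$. We give a short, self-contained proof of their main theorem, with all its exact parameters. The only enumeration needed is the classical count of linearly independent tuples of vectors. The cache size then follows by symmetry, in a form that reduces the asymptotic analysis to a few lines. The same proof covers their linear subpacketization scheme and their generalization to higher-dimensional subspaces. We also observe that the asymptotic trade-off by itself needs no geometry and can be reached with subpacketization at most $K$.
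\end{abstract}

\section{Introduction}

When users store parts of a file library in advance, one coded broadcast can serve several of them at once. Maddah-Ali and Niesen \cite{MaN} showed that, for a fixed cache fraction, this keeps the delivery rate bounded as the number of users $K$ grows. Their scheme cuts each file into exponentially many parts, and much later work trades some rate for a smaller number of parts.

The methods used include user grouping \cite{Group}, placement delivery arrays \cite{PDA}, Ruzsa--Szemer\'edi graphs \cite{STD}, hypergraphs \cite{SZG} and strong edge colorings \cite{YTCC}. Closest to our subject is the subset scheme of \cite[Section IV]{SZG} (see also \cite{YTCC}). Its users and subfiles are subsets of a ground set, and a user obtains a subfile disjoint from it through the transmission indexed by their union.

Chittoor, Krishnan, Sushena Sree and Bhavana \cite{CKSB} gave two constructions from projective geometry. The one they single out as their main scheme, Scheme B, applies the union rule to independent sets of points. Its precursors \cite{CBK,CK} were analysed through line graphs of bipartite graphs. Their other construction, Scheme A, has a second proof due to Song, Cai and Shi \cite{SCS}, and is not treated here. The framework of Xu, Xu, Ge and Liu \cite{XXGL} accommodates union rules in general, and leaves the parameters to be computed in each application. The simplest earlier proof for Scheme B that we know of is the one in \cite{CKSB}.

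In this work we simplify that proof. The next section describes what changes.

\section{Summary of Main Contributions}

Section \ref{sec:model} recalls the model. In Section \ref{sec:B} we prove the main theorem of \cite{CKSB} (Theorem 3 there, Theorem \ref{thm:B} here), for the same graph and for all admissible parameters. We then derive its asymptotics, its linear subpacketization case and its generalization. No result of \cite{CKSB} is assumed. Section \ref{sec:sets} obtains the asymptotic trade-off from plain subsets.

The proof in \cite{CKSB} is already elementary, and our saving lies in the steps that can be left out (Table \ref{tab:steps}). There are two changes.
\begin{itemize}
\item We never enumerate the subfiles that a user misses. All users are alike under the general linear group, so this number is determined by the numbers of users and of transmissions. The resulting formula \eqref{eq:ratio} for the cache fraction is symmetric in users and subfiles, which is what the asymptotic analysis needs.
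\item We define each transmission by a set of vertices rather than a set of edges. The corresponding subgraph is then induced by definition, and no pairs of edges have to be compared.
\end{itemize}
The construction and its parameters are due to \cite{CKSB}, the union rule to \cite{MaN,SZG,YTCC}, and the graph model to \cite{YTCC}. Transitivity and double counting are standard tools.

\begin{table}[htbp]
\caption{The two proofs compared. Numbering in the middle column follows the arXiv text of \cite{CKSB}.}
\label{tab:steps}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|p{3.6cm}|p{7.2cm}|p{4.8cm}|}
\hline
\textbf{Step} & \textbf{Proof in \cite{CKSB}} & \textbf{This work}\\
\hline
Numbers of users, subfiles and transmissions & Count of the extensions of an arbitrary subspace (Lemmas 8 and 9, Appendix C) & The classical count \eqref{eq:count}\\
\hline
Cache size & A further count, of the neighbours of a user (Appendix C) & Symmetry\\
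\hline
Delivery & Check on pairs of edges, then a partition lemma (Lemmas 10 and 11) & Subgraph induced on the subsets of one set\\
\hline
Asymptotics & Rearrangement of products, Gaussian binomial bounds, Stirling's formula (Lemma 2, Appendix D) & Formula \eqref{eq:ratio}, with each factor of \eqref{eq:count} between $q^{k-1}$ and $q^k$\\
\hline
Higher-dimensional version & Three auxiliary counts (Lemma 12, Appendix E) & The classical count again\\
\hline
\end{tabular}
\end{table}

\textbf{\textit{Notations and terminology:}} Throughout, $q$ is a prime power and $\gb{a}=\frac{q^a-1}{q-1}$. A \emph{point} is a $1$-dimensional subspace of $\fq^k$. A set of $j$ points is \emph{independent} if their sum has dimension $j$. Subsets of independent sets are independent. We write $\I_j$ for the family of independent sets of $j$ points.

\section{System Model}
\label{sec:model}

\subsection{System Model}

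A server holds files $W_1,\dots,W_N$ and reaches $K$ users over an error-free broadcast link. Each file $W_i$ consists of $F$ subfiles $W_{i,Y}$, which are elements of a finite Abelian group. Before the demands are known, each user stores $MF$ subfiles. Each user $X$ then asks for a file $W_{d_X}$. If $S$ broadcasts of the size of a subfile satisfy any list of demands, the \emph{rate} is $R=S/F$ and the \emph{global caching gain} is $\gamma=K(1-M/N)/R$.

\subsection{Bipartite Graph based Coded Caching}

A \emph{bipartite caching graph} $B(K,F,D)$ has $K$ user vertices, all of degree $D$, and $F$ subfile vertices. User $X$ stores $W_{i,Y}$ for all $i$ exactly when $(X,Y)$ is not an edge, so $1-M/N=D/F$. An \emph{induced matching} is an induced subgraph in which every vertex has degree one. An \emph{induced matching cover} is a family of induced matchings whose edge sets partition the edges of the graph.

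\begin{theorem}[see \cite{YTCC}]
\label{thm:graph}
If $B(K,F,D)$ has a cover by $S$ induced matchings with $g$ edges each, then it defines a coded caching scheme with
\[
1-\frac MN=\frac{gS}{KF},\qquad R=\frac SF,\qquad \gamma=g.
\]
\end{theorem}
\begin{IEEEproof}
For each matching, broadcast the sum of $W_{d_X,Y}$ over its edges $(X,Y)$. A user in the matching is adjacent to only one of its subfile vertices. It therefore stores every other term of the sum and recovers its own. Every edge is covered, so all demands are met. Counting edges gives $KD=gS$, and the formulas follow.
\end{IEEEproof}

\section{A Short Proof for the Scheme with Small Cache Fraction (Scheme B)}
\label{sec:B}

\subsection{The Number of Independent Sets}

For $0\le i<k$ and $1\le j\le k$, put
\[
e_i=\frac{q^k-q^i}{q-1}=q^i\gb{k-i},\qquad p_j=e_0e_1\cdots e_{j-1}.
\]
There are $\prod_{i=0}^{j-1}(q^k-q^i)$ linearly independent $j$-tuples in $\fq^k$, since each vector has to avoid the span of the earlier ones. A member of $\I_j$ arises from $j!\,(q-1)^j$ such tuples: order its points and choose a nonzero vector in each. Hence
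\begin{equation}
\label{eq:count}
|\I_j|=\frac{p_j}{j!}=\frac{q^{j(j-1)/2}}{j!}\prod_{i=0}^{j-1}\gb{k-i}.
\end{equation}

\subsection{An Illustrative Example}

\begin{example}
We rederive the parameters of the example in \cite[Section V]{CKSB}. Take $q=2$ and $k=3$, so that $(e_0,e_1,e_2)=(7,6,4)$. The users are the $7$ points and the subfiles are the $21$ pairs of points. Each of the $28$ independent triples $\{a,b,c\}$ gives the transmission
\[
W_{d_a,\{b,c\}}+W_{d_b,\{a,c\}}+W_{d_c,\{a,b\}}.
\]
In all, $3\cdot 28=84$ subfiles are delivered, and by symmetry each user receives $12$ of them. Thus $M/N=9/21$ and $R=28/21$.
\end{example}

\subsection{Construction of Scheme B and Proof of the Main Theorem}

Let $k,n,m$ be positive integers with $n+m\le k$. The graph $B$ of \cite{CKSB} has user vertices $\I_n$ and subfile vertices $\I_m$ (two separate copies if $n=m$). A pair $(X,Y)$ is an edge exactly when $X\cup Y\in\I_{n+m}$.

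\begin{theorem}[Scheme B, {\cite[Theorem 3]{CKSB}}]
\label{thm:B}
The graph $B$ is a bipartite caching graph $B(K,F,D)$. It has a cover by
\[
S=\frac{q^{(n+m)(n+m-1)/2}}{(n+m)!}\prod_{i=0}^{n+m-1}\gb{k-i}
\]
induced matchings with $g=\binom{n+m}{n}$ edges each. It defines a coded caching scheme with gain $\gamma=g$ and
\begin{align*}
K&=\frac{q^{n(n-1)/2}}{n!}\prod_{i=0}^{n-1}\gb{k-i}, &
F&=\frac{q^{m(m-1)/2}}{m!}\prod_{i=0}^{m-1}\gb{k-i},\\
\frac MN&=1-q^{nm}\prod_{i=0}^{m-1}\frac{\gb{k-n-i}}{\gb{k-i}}, &
R&=\frac{m!\;q^{nm+n(n-1)/2}}{(n+m)!}\prod_{i=0}^{n-1}\gb{k-m-i}.
\end{align*}
\end{theorem}

\begin{IEEEproof}
For $Z\in\I_{n+m}$, let $\mathcal C_Z$ be the subgraph induced on the users and subfiles contained in $Z$. These are all the $n$-subsets $X$ and all the $m$-subsets $Y$ of $Z$, and $X$ is adjacent to $Y$ exactly when $Y=Z\setminus X$. So $\mathcal C_Z$ is an induced matching with $g$ edges. An edge $(X,Y)$ of $B$ lies in $\mathcal C_Z$ exactly when $Z=X\cup Y$, so these matchings form a cover. The values of $K$, $F$ and $S$ are the cases $j=n$, $m$ and $n+m$ of \eqref{eq:count}.

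Invertible linear maps of $\fq^k$ preserve independence, and so act as automorphisms of $B$. One of them takes any given user to any other: choose a nonzero vector in each point, extend both lists to bases, and map the first basis to the second. Hence all users have the same degree $D$.

Theorem \ref{thm:graph} and \eqref{eq:count} now give $\gamma=g$ and
\begin{equation}
\label{eq:ratio}
1-\frac MN=\frac{p_{n+m}}{p_n\,p_m}=\prod_{i=0}^{m-1}\frac{e_{n+i}}{e_i},
\qquad
R=\frac{m!}{(n+m)!}\,\frac{p_{n+m}}{p_m}=\frac{m!}{(n+m)!}\prod_{i=0}^{n-1}e_{m+i}.
\end{equation}
Since $e_i=q^i\gb{k-i}$, these are the stated formulas.
\end{IEEEproof}

The degree, which is computed beforehand in \cite{CKSB}, comes out here as a by-product: $D=gS/K=e_ne_{n+1}\cdots e_{n+m-1}/m!$.

\subsection{Asymptotic Analysis of Scheme B}

\begin{corollary}[cf.\ {\cite[Appendix D]{CKSB}}]
\label{cor:asym}
Let $\alpha=k-m\ge n$. Then
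\[
\frac MN\le\frac{1+q+\dots+q^{n-1}}{q^{\alpha}}\le\frac{n}{q^{\alpha-n+1}}.
\]
If $q,n,\alpha$ are fixed and $k\to\infty$, then $F=q^{O((\log_qK)^2)}$ and $R=\Theta\big(K/(\log_qK)^n\big)$.
\end{corollary}
\begin{IEEEproof}
The ratio $p_{n+m}/(p_np_m)$ in \eqref{eq:ratio} is symmetric in $n$ and $m$, so
\[
1-\frac MN=\prod_{i=0}^{n-1}\frac{q^k-q^{m+i}}{q^k-q^i}\ \ge\ \prod_{i=0}^{n-1}\big(1-q^{i-\alpha}\big).
\]
The last product is at least $1-\sum_{i<n}q^{i-\alpha}$, which gives the first claim. It is also at least $2^{-n}$, so $R=\Theta(K/\gamma)$. Finally, $e_i=q^i+\dots+q^{k-1}$ lies between $q^{k-1}$ and $q^k$. Thus $\log_qK=nk+O(1)$ and $F\le q^{k^2}$, while $\gamma=\binom{k-\alpha+n}{n}=\Theta(k^n)$.
\end{IEEEproof}

\subsection{Scheme C: Linear Subpacketization}

\begin{corollary}[Scheme C, {\cite[Corollary 2]{CKSB}}]
Let $\lambda\in(0,1)$ be such that $n=\lambda q$ is an integer. There is a coded caching scheme with $F=K\le q^{2n^2}/n!$, $M/N\le\lambda$ and $\gamma\ge4^n/(2\sqrt n)$.
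\end{corollary}
\begin{IEEEproof}
Take $m=n$ and $k=2n$. Then $F=K=p_n/n!\le q^{2n^2}/n!$, and $M/N\le n/q$ by Corollary \ref{cor:asym}. The gain is $\binom{2n}{n}$. The quantity $\binom{2n}{n}\cdot 2\sqrt n/4^n$ equals $1$ at $n=1$, and passing from $n$ to $n+1$ multiplies it by $(2n+1)/(2\sqrt{n(n+1)})\ge1$.
\end{IEEEproof}

\subsection{Generalization of Scheme B}

Let $l\ge1$ and $(n+m)l\le k$. Let $\I^{(l)}_j$ be the family of sets of $j$ subspaces of $\fq^k$, each of dimension $l$, whose sum has dimension $jl$. Define $B$ as before, with $\I^{(l)}_j$ in place of $\I_j$.

\begin{theorem}[{\cite[Theorem 4]{CKSB}}]
This graph is a bipartite caching graph with $K=a_n$ and $F=a_m$, covered by $S=a_{n+m}$ induced matchings with $g=\binom{n+m}{n}$ edges each, where
\[
a_j=\frac{q^{j(j-1)l^2/2}}{j!}\,\prod_{i=0}^{jl-1}\gb{k-i}\Bigg/\left(\prod_{i=0}^{l-1}\gb{l-i}\right)^{j}.
\]
It defines a coded caching scheme with $R=S/F$, $\gamma=g$ and
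\[
\frac MN=1-q^{nml^2}\prod_{i=0}^{ml-1}\frac{\gb{k-nl-i}}{\gb{k-i}}.
\]
\end{theorem}
\begin{IEEEproof}
The cover and the regularity are obtained as in Theorem \ref{thm:B}, choosing a basis of each subspace instead of a single vector. For the count, cut a linearly independent $jl$-tuple into $j$ consecutive blocks of length $l$ and take their spans. Each member of $\I^{(l)}_j$ arises $j!\,G^j$ times, where $G=\prod_{i=0}^{l-1}(q^l-q^i)$ is the number of ordered bases of an $l$-dimensional space. Hence
\[
|\I^{(l)}_j|=\frac{p_{jl}}{j!}\left(\frac{(q-1)^l}{G}\right)^{j}=a_j,
\]
where we used $\binom{jl}{2}-j\binom l2=j(j-1)l^2/2$. The powers of $(q-1)^l/G$ cancel in $gS/(KF)$. This leaves $1-M/N=p_{nl+ml}/(p_{nl}\,p_{ml})$, which is the ratio in \eqref{eq:ratio} with $(nl,ml)$ in place of $(n,m)$.
\end{IEEEproof}

\begin{remark}
The expressions for $a_j$ in \cite{CKSB} carry a further factor $\frac{(l!)^j}{(jl)!}\prod_{i=0}^{j-1}\binom{(j-i)l}{l}$, which equals $1$. In the arXiv text, the exponent $n$ in the denominator of $S$ is a misprint for $n+m$.
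\end{remark}

\section{The Asymptotic Trade-off without Projective Geometry}
\label{sec:sets}

The proof of Theorem \ref{thm:B} uses the field only to count and to move one user to another. If only the asymptotics of Corollary \ref{cor:asym} are wanted, the field can be dropped, and the subpacketization improves. The scheme below is the subset scheme of \cite{SZG,YTCC} combined with user grouping as in \cite{Group}. We claim no novelty for it, and include it for comparison.

\begin{theorem}
\label{thm:sets}
Fix a positive integer $n$ and $\epsilon\in(0,1)$. For every sufficiently large $K$ there is a coded caching scheme for $K$ users with $M/N\le\epsilon$, $F\le K$ and $R=\Theta\big(K/(\log K)^n\big)$.
\end{theorem}
\begin{IEEEproof}
Let $v=\lfloor\log_2K\rfloor$ and $m=\lfloor\epsilon v/n\rfloor$, so that $1\le m\le v-n$ for large $K$. In the proof of Theorem \ref{thm:B}, replace $\I_j$ by all $j$-subsets of a $v$-set, and linear maps by permutations. This gives a scheme with $K_0=\binom vn$ users, $F=\binom vm$ and gain $\binom{n+m}{n}=\Theta(v^n)$. Both $K_0$ and $F$ are at most $2^v\le K$. A user stores the subfiles that meet it, and each element lies in a fraction $m/v$ of the $m$-subsets. Hence $M/N\le nm/v\le\epsilon$.

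Serve the $K$ users in $c=\lceil K/K_0\rceil$ separate groups, filling the last group with dummy users. The total rate is $cK_0(1-M/N)/\binom{n+m}{n}$, and $K\le cK_0\le2K$.
\end{IEEEproof}

\section{Conclusion and Discussion}

Scheme B rests on three facts: subsets of independent sets are independent, the general linear group is transitive on the users, and the number of independent sets is given by \eqref{eq:count}. The first gives the delivery, the second gives equal caches, and the third gives every parameter. The argument applies to any family of subsets of a finite set that is closed under taking subsets, has a member of size $n+m$, and has an automorphism group transitive on its members of size $n$. Theorem \ref{thm:sets} shows that the choice of family can matter greatly. It would be interesting to know which such family has the least subpacketization for a given cache fraction and gain.

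\end{document}
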